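\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\title{{\large\bf High Energy Behavior of the Nonlinear Supersymmetric
Effective Lagrangian and the Recovery of Linear Supersymmetry}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We determine all nonlinear supersymmetric effective lagrangians whose tree
amplitudes, at every multiplicity, are bounded by one fixed power of the energy.
For any finite set of scalars, fermions and massless gauge fields, with arbitrary
higher derivative couplings, they are exactly the linear two-derivative
supersymmetric models written in other variables. The power is then at most two,
and tree unitarity selects the renormalizable models. If the fields do not fill
complete supermultiplets, some two-body amplitude grows at least as the fourth
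power of the energy, whatever the couplings.
\end{abstract}

\section{Introduction}

When supersymmetry (SUSY) is broken at a low scale $\sqrt F$, the gravitino is
very light, and at collider energies it interacts through its goldstino component
\cite{fayet,ET}. Since the breaking mechanism is unknown, one would like a
description of goldstino scattering that assumes nothing about it and that holds
over as wide a range of energies as possible.

Two descriptions are in use. A linear model places the goldstino in ordinary
supermultiplets. It has at most two derivatives, and is specified by a K\"ahler
potential, a superpotential, a gauge kinetic function and Fayet-Iliopoulos terms.
The nonlinear effective lagrangian \cite{VA,IK,SW,CL,CLLW} couples the goldstino to
any set of fields, at the price of infinitely many free coefficients. Lee and Wu
\cite{LW} showed that the second description is not confined to energies below the
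soft masses. They matched it to two linear models of Refs.~\cite{BFZ1,BFZ2}, for
fermion and for photon annihilation into two goldstinos, and obtained the same
amplitudes at all energies. That linear models can be rewritten in nonlinear
variables is known quite generally \cite{IK,SW,LP}, also in the language of
constrained superfields \cite{KS,CDF}.

These results do not say which nonlinear lagrangians are well behaved at high
energies. For generic coefficients the two-body amplitudes grow as $E^4/F^2$ or
faster, and unitarity is lost by $E\sim\sqrt F$. In the examples of
Ref.~\cite{LW} this growth cancels, leaving $m^2E^2/F^2$ with $m$ a soft mass.
The cancellation, and its failure, have been studied for four-point amplitudes in
given models \cite{strong,BFZ1,AGR}. More recently, minimal supergravity models
have been recovered, for a few small spectra, from the high energy behavior
\cite{GK} and the positivity \cite{BPRS} of four-gravitino amplitudes. Unbroken
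SUSY follows from factorization in the presence of a massless gravitino
\cite{Trott}. For internal symmetries there is a general answer: tree unitarity
leads to renormalizable theories in which the symmetry acts linearly
\cite{CLT,CM,JKZ}. We know of no counterpart for the goldstino with arbitrary
matter content and any number of external particles.

Our purpose is to supply it, under a hypothesis much weaker than tree unitarity.
We ask only that some fixed power of the energy, however large, bound all the tree
amplitudes. This alone turns out to force the nonlinear lagrangian to be a linear
model. Thus the matching found in Ref.~\cite{LW} is the only way in which the
growth of all goldstino amplitudes can be brought under control.

After stating the results in Section 2, we simplify the lagrangian and the SUSY
transformations in Sections 3 and 4, and construct the linear model in Sections 5
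and 6. We then return to the two annihilation processes.

\section{The nonlinear effective lagrangian}

We use the component formulation of Refs.~\cite{CL,CLLW} and the spinor conventions
of Ref.~\cite{WB}. The fields $\Phi$ are a finite number of real scalars $\phi$,
Weyl fermions $\Psi$, and the gauge fields $A_\mu$ of a compact group $G$, which
acts linearly. One of the fermions is the goldstino $\chi$, a gauge singlet. The
lagrangian is
\be
{\cal L}=\det e\,\left(-F^2+{\cal L}_{\rm eff}\right),\qquad
e_\mu{}^\nu=\delta_\mu^\nu+\frac{i}{2F^2}\,
\chi\sigma^\nu\!\stackrel{\leftrightarrow}{\partial}_\mu\!\bar\chi .
\label{L}
\ee
Here ${\cal L}_{\rm eff}$ is a real, Lorentz and gauge invariant function of the
matter fields, of $(e^{-1})_\mu{}^\rho(e^{-1})_\nu{}^\sigma F_{\rho\sigma}$, and
of the derivatives $(e^{-1})_\mu{}^\nu D_\nu$ of these and of $\chi$. The action
$S$ is invariant under
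\be
\delta_\epsilon\chi=\sqrt2F\epsilon+\Lambda^\rho\partial_\rho\chi,\qquad
\delta_\epsilon({\rm matter})=\Lambda^\rho D_\rho({\rm matter}),\qquad
\delta_\epsilon A_\mu=\Lambda^\rho F_{\rho\mu},
\label{delta}
\ee
with $\Lambda^\rho=i(\epsilon\sigma^\rho\bar\chi-\chi\sigma^\rho\bar\epsilon)/\sqrt2F$.
These transformations obey
\be
[\delta_{\epsilon'},\delta_\epsilon]=\zeta^\rho D_\rho+\mbox{gauge transformation},
\qquad
\zeta^\rho=2i(\epsilon\sigma^\rho\bar\epsilon'-\epsilon'\sigma^\rho\bar\epsilon),
\label{alg}
\ee
where $D_\rho A_\mu$ stands for $F_{\rho\mu}$, and the gauge parameter is a local
covariant function of the fields.

We call $\phi$, $\Psi$, $\bar\Psi$ or $F_{\mu\nu}$, with any number of gauge
covariant derivatives, a {\it block}. The {\it degree} of a monomial is its number
of blocks. We assume that ${\cal L}$ is a formal power series with finitely many
terms of each degree, that it has no linear term, and that its quadratic part
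consists of canonical kinetic terms and masses. We thus expand about a stationary
point at which $G$ is unbroken. This need not be a minimum: the squared scalar
masses may be negative, as at the symmetric point of the electroweak theory.

Two lagrangians are {\it equivalent} if they are related, up to total derivatives
and a constant, by a change of basis and a redefinition $\Phi\to\Phi+b_\Phi$, where
$b_\Phi$ is a covariant series of the same kind that begins at degree two.
Equivalent lagrangians have the same tree amplitudes. By a {\it linear model} we mean
\be
{\cal L}'=\int\! d^4\theta\left[K(\bar Ze^{2V},Z)+2\xi_AV^A\right]
+\left(\int\! d^2\theta\left[W(Z)+\tfrac14f_{AB}(Z){\cal W}^A{\cal W}^B\right]
+{\rm h.c.}\right)
\label{lin}
\ee
in Wess-Zumino gauge, with the auxiliary fields eliminated. The functions are formal
power series compatible with $G$. We use coordinates in which $f(0)=1$ and
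$K-\bar zz$ is at least quadratic in both $z$ and $\bar z$.

Let all momenta in an $n$-particle process, $n\ge4$, be of order $E$, and let
$E\to\infty$ at fixed generic angles and energy fractions. We denote by $w_n$ the
largest power of $E$ that occurs among the $n$-point tree amplitudes. It is an
integer, or $-\infty$ if they all vanish. Our results are the following.

\medskip\noindent
{\bf (A)} {\it These three properties of the lagrangian (\ref{L}) are equivalent:
\begin{enumerate}
\item the $w_n$ are bounded above;
\item $w_n\le2$ for all $n$;
\item ${\cal L}$ is equivalent to a linear model.
\end{enumerate}
When they hold, Eq.~(\ref{delta}) becomes the SUSY transformation of that model, up
to gauge transformations and terms that vanish on shell, and
$F^2=|\partial W(0)|^2+\frac12\xi^2$. When they fail, $w_n$ grows at least linearly
along a sequence of multiplicities.}

\medskip\noindent
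{\bf (B)} {\it If $w_4\le3$, the fields fill complete supermultiplets. That is, the
scalars combine into complex fields in some representation $R$ of $G$, and the
fermions, including $\chi$, form $R\oplus{\rm adjoint}$.}

\medskip\noindent
{\bf (C)} {\it One has $w_n\le1$ for all $n$ if and only if ${\cal L}$ is equivalent
to a linear model with $K=\bar zz$ and $f=1$. One has $w_n\le0$ for all $n$ if and
only if, in addition, $W$ is at most cubic. In that case the tree unitarity bound
$w_n\le4-n$ holds.}

\medskip
The exponent in (B) cannot be raised, since the goldstino by itself has $w_4=4$
\cite{VA}.

\section{High energy growth of the amplitudes}

In this section we use the growth of the amplitudes to remove the higher derivative
operators. Supersymmetry plays no role yet. We assign the {\it weights}
\be
[\phi]=[A_\mu]=0,\qquad[\Psi]=\tfrac12,\qquad[D_\mu]=[F_{\mu\nu}]=1,
\ee
so that the kinetic terms have weight two. The gauge field inside a covariant
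derivative gives a term of lower weight.

A block is {\it reduced} if it is totally symmetric in its undotted spinor indices
and in its dotted ones. Any other block can be rewritten by commuting derivatives
and by using the Bianchi identity and the field equations ${\cal E}_\Phi=0$. The new
terms are reduced, or have the same degree and lower weight, or have higher degree.
Every covariant expression therefore has a reduced form. If ${\cal L}$ has weight at
most two, the reduction never raises the weight.

The reduced form is unique. Indeed, the terms of lowest degree in a nonzero reduced
series do not vanish on a sum of free waves with generic momenta, and tree diagrams
extend such a sum to a formal solution of the full equations. We write $X\approx0$,
and say that $X$ vanishes on shell, if its reduced form is zero.

On a free massless wave of momentum $p_j=u_j\bar u_j$, a reduced block with $r$
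undotted and $s$ dotted indices becomes $u_j^r\bar u_j^s$. Reduced operators of
degree $n$ and weight $w$ thus correspond one to one to polynomials of degree $2w$ in
the spinors, with the appropriate helicities and statistics. A derivative multiplies
the polynomial by $P=\sum_ju_j\bar u_j$. We call its restriction to $P=0$ the
{\it contact amplitude}. We need the following form of the correspondence between
operators and amplitudes \cite{HLMM,HM}.

\medskip\noindent
{\it An invariant operator of degree $n\ge3$ with vanishing contact amplitude can be
removed by a field redefinition, up to terms of the same degree and lower weight and
terms of higher degree.}

\medskip
To see this, consider the complex solutions of $P=0$. Those for which the $u_j$ span
$\mathbb C^2$ form an irreducible manifold of dimension $4n-4$, on which the four
components of $P$ have independent differentials. The same holds with $\bar u_j$ in
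place of $u_j$, and the remaining solutions have smaller dimension. For $n\ge4$ the
two manifolds overlap, and for $n=3$ they give two branches. So $P=0$ is a complete
intersection that is generically reduced, and hence reduced: a polynomial that
vanishes on it has the form $P_\mu j^\mu$. We may take $j^\mu$ to have the required
symmetries by projecting onto them. The operator is then the divergence of a gauge
invariant current plus $\sum_\Phi b_\Phi{\cal E}_\Phi$, up to the stated terms, and
$\Phi\to\Phi-b_\Phi$ removes it.

A tree diagram with $v$ vertices, of weights $\omega_1,\dots,\omega_v$, grows at most as
\be
E^{\,\omega_1+\dots+\omega_v-2(v-1)} .
\label{count}
\ee
Here we have used that external fermions scale as $E^{1/2}$, and that all
polarization vectors are transverse. A lagrangian of weight at most two therefore has
$w_n\le2$. This applies to every linear model, so 3 implies 2 in (A).

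We now go the other way, starting with the cubic terms. A monomial that contains both
an angle bracket $\langle ij\rangle$ and a square bracket $[ij]$ vanishes on both
branches, and can be removed. For the other monomials the weight is the magnitude of
the total helicity. The only cubic operator left with weight above two is therefore
\be
c_{ABC}\,F^A{}_\alpha{}^\beta F^B{}_\beta{}^\gamma F^C{}_\gamma{}^\alpha+{\rm h.c.}
\ee
Suppose $w_4\le3$. By Eq.~(\ref{count}), exchange diagrams grow at most as $E^4$, so
quartic terms of weight above four have vanishing contact amplitudes and can be
removed in turn. The $E^4$ part of the four-vector amplitude then has an $s$-channel
pole with residue proportional to
$\sum_C|c_{ABC}|^2\langle12\rangle^2[34]^2\,t$. No contact term can cancel a pole, so
$c_{ABC}=0$.

Next suppose that all terms of degree below $n$ have weight at most two, and that the
highest weight at degree $n$ is $w>2$. The coefficient of $E^w$ in the $n$-point
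amplitude is then exactly the contact amplitude of these terms. If $w>w_n$ it
vanishes, and we can lower $w$. Repeating this, we obtain two conclusions.
\begin{itemize}
\item[(i)] If $w_4\le3$, we may take the cubic terms to have weight at most two, and
the quartic terms weight at most three.
\item[(ii)] If $w_n\le2$ for all $n$, we may take all of ${\cal L}$ to have weight at
most two.
\end{itemize}

It remains to show that 1 implies 2 in (A). This follows from the inequality
\be
w_{2n-2}\ge2w_n-2 .
\label{glue}
\ee
To prove it, put $\tau=1/E$ and $\hat p_j=\tau p_j$. The conditions
$\hat p_j^2=-\tau^2m_j^2$ and $\sum_j\hat p_j=0$ define a complex manifold near any
noncollinear configuration at $\tau=0$. Away from its poles, an amplitude
${\cal M}_n$ is analytic on this manifold once it is multiplied by a large enough
power of $\tau$. The massless configurations form an irreducible set, in which the
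physical ones are Zariski dense. Hence $\tau^{w_n}{\cal M}_n$ is itself analytic
there, for complex as well as real momenta.

Choose $n-1$ external states such that the coefficient $h_I(x)$ of $E^{w_n}$ is
nonzero for some state $I$ of the last leg. Here $x$ denotes the momenta. Consider
the amplitude for these $n-1$ states, with total momentum $k$, together with their
$n-1$ conjugates, with momenta $y$. Near a generic massless configuration with
$\hat k^2=0$, use $\hat k^2$ as a coordinate and integrate it over a small fixed
circle. For small $\tau$ the circle encloses all the poles in this channel, and no
others. Factorization gives
\be
\oint\frac{dk^2}{2\pi i}\,{\cal M}_{2n-2}
\;\propto\;E^{2w_n}\Big[\sum_Ih_I(x)\,h'_I(y)+O(\tau)\Big],
\ee
where $h'_I$ is the corresponding coefficient for the conjugate process. The left
side is $O(E^{w_{2n-2}+2})$. The sum on the right does not vanish identically. When
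$x$ is real and $y$ is the reversed process, the reality of ${\cal L}$ makes it
$\sum_I|h_I|^2$ up to an overall phase, so it is also nonzero at nearby generic
points. This proves Eq.~(\ref{glue}).

If $w_n>2$ for some $n$, iteration shows that the exponent at multiplicity
$2+2^j(n-2)$ is at least $2+2^j(w_n-2)$. Thus 1 implies 2, and the last sentence of
(A) follows.

\section{The supersymmetry transformations}

The redefinitions of the last section turn Eq.~(\ref{delta}) into a series with
arbitrarily many derivatives. We now show that its higher derivative part is trivial,
and that what remains pairs the fields. We treat cases (i) and (ii) together. In case
(i), our statements refer only to the terms of degree at most two in $\delta\Phi$.

We may add to $\delta\Phi$ terms that vanish on shell, and gauge transformations with
a local covariant parameter. Both changes preserve the relation
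\be
\delta{\cal E}_\Phi\approx0
\label{sym}
\ee
and the algebra (\ref{alg}), now understood on shell. We use the first to put
$\delta\Phi$ in reduced form. The {\it excess} of a term in $\delta\Phi$ is its weight
minus $[\Phi]$. The constant shift of $\chi$ has excess $-\frac12$, whereas the term
$\Lambda^\rho D_\rho\Phi$ in Eq.~(\ref{delta}) has excess $\frac32$. We claim that the
excess can be made at most $\frac12$.

At degree one this follows from Lorentz covariance. The only reduced block that can
appear with a higher excess is $D_\mu\Psi$, or its conjugate, in $\delta A_\mu$. It
appears as the gauge transformation $D_\mu(\epsilon\Psi)$, which we subtract.

Suppose the claim holds below degree $d\ge2$. Let $R_\Phi$ be the terms of degree $d$
with the highest excess $\kappa$, and assume $\kappa>\frac12$. Consider the part of
Eq.~(\ref{sym}) with degree $d$ and weight $2-[\Phi]+\kappa$. The lower degree terms of
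$\delta$ do not contribute to it, because ${\cal E}_\Phi$ has weight at most
$2-[\Phi]$. In case (i) the quartic terms of ${\cal L}$ may have weight three, but at
degree two they enter only through the constant shift, which lowers the weight by
$\frac12$. So they do not contribute either. What is left says that $R$ solves the
free massless equations whenever the fields do:
\be
P^2R_\phi=0,\qquad \bar\sigma^\mu P_\mu R_\Psi=0,\qquad
P^2R_\mu=P_\mu\,(P\cdot R).
\label{free}
\ee
These are identities between polynomials in $d$ unconstrained pairs of spinors. For
$d\ge2$ the polynomial $P^2$ is nonzero, so $R_\phi=R_\Psi=0$. The components $P_\mu$
have no common factor, so $P^2$ divides $P\cdot R$, and $R_\mu=P_\mu\rho$ with $\rho$ a
polynomial. This is a gauge transformation. Subtracting it lowers $\kappa$ and leaves
the lower degrees unchanged. The claim follows by induction.

The linear terms of excess $\frac12$ must have the form
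\begin{align}
\delta_0\phi&=\sqrt2\,X\,\epsilon\Psi+{\rm h.c.},\qquad\quad
\delta_0A_\mu=-i\,Y\,\Psi\sigma_\mu\bar\epsilon+{\rm h.c.},\nonumber\\
\delta_0\Psi&=i\sqrt2\,X'\sigma^\mu\bar\epsilon\,\partial_\mu\phi
+Y'\sigma^{\mu\nu}\epsilon\,F_{\mu\nu},
\label{d0}
\end{align}
with constant matrices $X,Y,X',Y'$ that commute with the action of $G$.

Our $\delta$ differs from an exact symmetry of the action by terms that vanish on
shell. Therefore
\be
T\equiv\delta S\quad\mbox{is bilinear in the }{\cal E}_\Phi
\mbox{ and their derivatives.}
\label{T}
\ee
In particular, the part of $T$ that is quadratic in the fields has a kernel
${\cal K}_B(p)\,M(p)\,{\cal K}_F(p)$. Here ${\cal K}_B$ and ${\cal K}_F$ are the boson
and fermion kinetic operators, and $M$ is a polynomial matrix. Now ${\cal K}_BM$ is
either zero or at least quadratic in $p$, and the leading part of ${\cal K}_F$ is
linear in $p$ and generically invertible. A nonzero kernel would thus be at least
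cubic in $p$. But this part of $T$ has weight at most $\frac52$, which allows only two
powers of $p$. So it vanishes. Its terms of highest weight give $\delta_0S_0=0$, where
$S_0$ is the free massless action, and this requires
\be
X'=X^\dagger,\qquad Y'=Y^\dagger .
\ee

We now take the terms of degree one and excess one in the algebra (\ref{alg}), acting
on $\phi$, $\Psi$ and $F_{\mu\nu}$. The gauge transformation does not contribute. Its
parameter has no constant term, since no constant Lorentz scalar is bilinear and
antisymmetric in $\epsilon$ and $\epsilon'$. Nor does the constant shift contribute,
since it gives excess at most zero when it acts on the quadratic part of $\delta$.
This is the essential point: in Eq.~(\ref{delta}) the translation came entirely from
the shift, and now it has to come from $\delta_0$. Inserting Eq.~(\ref{d0}), and using
the free massless equations, we find
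\begin{align}
\phi:&\qquad XX^\dagger+X^*X^T=1,\qquad XY^\dagger=0,\nonumber\\
\Psi:&\qquad X^\dagger X+Y^\dagger Y=1,\qquad\ \ X^TX=0,\label{XY}\\
F_{\mu\nu}:&\qquad YY^\dagger=1 .\nonumber
\end{align}
It follows that $Y^\dagger Y$ and $X^\dagger X$ are complementary orthogonal
projectors. Define
\be
\lambda=Y\Psi,\qquad\psi=X^\dagger X\Psi,\qquad z=X^\dagger\phi .
\ee
Then $\Psi=\psi+Y^\dagger\lambda$ and $\phi=Xz+X^*\bar z$, the new fields are
canonically normalized, and Eq.~(\ref{d0}) becomes
\begin{align}
\delta_0z&=\sqrt2\,\epsilon\psi,&
\delta_0\psi&=i\sqrt2\,\sigma^\mu\bar\epsilon\,\partial_\mu z,\nonumber\\
\delta_0A_\mu&=i\epsilon\sigma_\mu\bar\lambda-i\lambda\sigma_\mu\bar\epsilon,&
\delta_0\lambda&=\sigma^{\mu\nu}\epsilon\,F_{\mu\nu}.
\label{mult}
\end{align}
These are the transformations of free chiral and vector multiplets. We have used only
the terms of $\delta$ up to degree two, so (B) is proved.

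\section{Supersymmetric contact interactions}

Let ${\cal O}$ be a real invariant operator of degree $n\ge3$ and weight at most two,
and suppose that $\delta_0{\cal O}$ has vanishing contact amplitude. We show here that
the contact amplitude of ${\cal O}$ is that of a term in $K$, $W$ or $f$. The method is
the standard one for contact superamplitudes (see, for example, Ref.~\cite{DMW}). We
give the derivation because the three-point case and the restriction on the weight
both matter for us.

Fix the multiplet on each leg. Let $U$ be the set of legs that carry $(z,\psi)$ or
$(\lambda,F_{\alpha\beta})$, and $\bar U$ the set that carry the conjugates. Attach a
Grassmann variable to the second member of each pair, $\eta_j$ on $U$ and $\bar\eta_j$
on $\bar U$, and let ${\cal C}$ be the sum of the contact amplitudes. With constant
factors absorbed into the states, our hypothesis reads $Q{\cal C}=\bar Q{\cal C}=0$ on
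$P=0$, where
\begin{align}
Q&=q+\sum_{\bar U}u_j\frac{\partial}{\partial\bar\eta_j},&q&=\sum_Uu_j\eta_j,\nonumber\\
\bar Q&=\bar q+\sum_U\bar u_j\frac{\partial}{\partial\eta_j},&
\bar q&=\sum_{\bar U}\bar u_j\bar\eta_j .
\end{align}
On a leg in $U$, the number of $u_j$ minus the number of $\bar u_j$ equals the number
of $\eta_j$, plus one for a vector multiplet. The conjugate rule holds on $\bar U$. The
terms with $r$ angle brackets and $s$ square brackets satisfy the conditions separately,
and $r+s\le2$. Up to conjugation there are two cases.

{\it No square brackets.} Here ${\cal C}$ contains no $\bar u_j$, and hence no
$\bar\eta_j$. For a leg in $\bar U$, the coefficient of $\bar\eta_j$ in
$\bar Q{\cal C}=0$ would give $\bar u_j{\cal C}=0$. So all legs are in $U$.

At fixed generic $u_j$, momentum conservation allows each component of the $\bar u_j$ to
be any vector $v_j$ with $\sum_jv_ju_j=0$. The condition $\bar Q{\cal C}=0$ then says
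that ${\cal C}$ depends on the $\eta_j$ only through the two components $q_1,q_2$ of
$q$. The condition $Q{\cal C}=0$ gives
\be
{\cal C}=\beta(u)\,q_1q_2,\qquad q_1q_2\propto\sum_{i<j}\langle ij\rangle\eta_i\eta_j .
\ee
There are exactly two $\eta$'s, so $2r-2$ of the legs are vector multiplets.

For $r=1$, the coefficient of $\eta_1\eta_2$ must be a multiple of $\langle12\rangle$,
so $\beta$ is constant. This is the amplitude of a term of degree $n$ in $W$. For
$r=2$, with vector legs 1 and 2, the coefficient of $\eta_1\eta_2$ must be a multiple of
$\langle12\rangle^2$, so $\beta\propto\langle12\rangle$. This is the amplitude of a term
of degree $n-2$ in $f$.

{\it One bracket of each kind.} Such terms vanish for $n=3$, so let $n\ge4$. No leg can
carry $F_{\alpha\beta}$, which needs two factors of the same $u_j$. For a vector leg in
$U$, ${\cal C}$ is therefore independent of $\eta_j$, and the coefficient of $\eta_j$ in
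$Q{\cal C}=0$ gives $u_j{\cal C}=0$. The same argument applies on $\bar U$. Hence only
chiral multiplets occur, and
${\cal C}={\cal C}_0+{\cal C}_1+{\cal C}_2$, where ${\cal C}_l$ has $l$ factors of $\eta$
and $l$ factors of $\bar\eta$.

The nonzero part with the largest $l$ obeys $q\,{\cal C}_l=\bar q\,{\cal C}_l=0$. One of
the two sets, say $U$, has at least two legs. Then $q_1$ and $q_2$ are independent and
both divide ${\cal C}_l$, so $l=2$. It follows that $\bar U$ also has at least two legs,
and
\be
{\cal C}_2=\beta\,q_1q_2\,\bar q_1\bar q_2 .
\ee
The coefficient of $\eta_1\eta_2\bar\eta_3\bar\eta_4$, for legs $1,2\in U$ and
$3,4\in\bar U$, must be a multiple of $\langle12\rangle[34]$. So $\beta$ is constant.
This is the four-fermion part of a term in $K$ that is at least quadratic in both $z$
and $\bar z$. After we subtract the full amplitude of that term, ${\cal C}_2=0$, and the
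same argument shows that nothing remains.

In each case the constants determine the term in $K$, $W$ or $f$ uniquely. It therefore
inherits the statistics, the reality and the $G$ invariance of ${\cal O}$.

\section{Reconstruction of the linear model}

We now assume $w_n\le2$ for all $n$. By Sections 3 and 4, ${\cal L}$ has weight at most
two and $\delta$ has excess at most $\frac12$. We shall match both to a linear model
$({\cal L}',\delta')$ by induction, in the spirit of the deformation method of
Ref.~\cite{BH}.

An induction on the degree would fail, because the constant shift lowers the degree. We
use instead the {\it order}
\be
N=d-2w+2\quad\mbox{in }{\cal L},\qquad\qquad N=d-2\kappa\quad\mbox{in }\delta\Phi,
\ee
where $d$, $w$ and $\kappa$ are the degree, weight and excess. Orders add when $\delta$
acts on ${\cal L}$. They are nonnegative, each contains finitely many terms, and order
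zero consists exactly of $S_0$ and $\delta_0$. The constant shift has order one. Fermion
masses have order two, gauge couplings order three, and scalar masses order four. In the
passage to the reduced form, every correction to the free massless equations raises the
order. So if an expression vanishes on shell, its part of lowest order vanishes on free
massless waves.

In the linear model, give the auxiliary fields degree one and weight one. Terms of degree
$N+2$ in $K$, and of degree $N$ in $W$ or $f$, then have order $N$. The $\xi_A$ have
order one. The auxiliary fields vanish at order zero. A change of these data at order $N$
therefore leaves ${\cal L}'$ and $\delta'$ unchanged below order $N$. At order $N$ it
adds to ${\cal L}'$ the new term, with the auxiliary fields set to zero.

Suppose that $({\cal L},\delta)$ and $({\cal L}',\delta')$ agree below order $N$. For
$N=1$ this holds by Eq.~(\ref{mult}), with $K=\bar zz$, $f=1$ and $W=\xi=0$. Let
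$\Delta S$ and $\Delta\delta$ be the differences at order $N$. Since $\delta'S'=0$, the
functional $T=\delta S$ begins at order $N$, with
\be
T_N=\delta_0\,\Delta S+\Delta\delta\,S_0 .
\label{TN}
\ee
By Eq.~(\ref{T}), the variational derivatives of $T$ vanish on shell. Hence
\be
\frac{\delta T_N}{\delta\Phi}=0\quad\mbox{on free massless waves.}
\label{key}
\ee
This condition holds separately at each degree. We first use it to remove $\Delta S$.

A term of degree one or two in $\Delta S$ is a scalar tadpole, a scalar mass or a fermion
mass. At the corresponding degree and order, $\Delta\delta\,S_0$ is absent in the first
two cases, and Eq.~(\ref{key}) requires the tadpole and the scalar mass to vanish. In the
third case, $\Delta\delta$ can contain only $\Delta\delta\Psi\propto\epsilon\,\phi$. A
mass term involving a gaugino would put $\sigma^{\mu\nu}\epsilon F_{\mu\nu}$ into
Eq.~(\ref{key}), and nothing could cancel it. So the mass term involves only the $\psi$,
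and we absorb it in $W$.

For the terms of degree $n\ge3$, contract Eq.~(\ref{key}) with an $n$th free wave. The
second term of Eq.~(\ref{TN}) is proportional to the free equations and drops out. So
$\delta_0\Delta S$ has vanishing contact amplitude. By Section 5, we can change $K$, $W$
and $f$ at order $N$ so that $\Delta S$ itself has vanishing contact amplitude. By
Section 3, a redefinition of order $N$ then removes $\Delta S$. Since the weight is at
most two, this redefinition has the form
\be
\phi\to\phi+b(\phi),\qquad\Psi\to\Psi+b'(\phi)\Psi .
\ee
It preserves the bounds on the weight and the excess, and changes nothing below order
$N$.

With $\Delta S=0$, Eq.~(\ref{key}) says that $\Delta\delta\Phi$ solves the free massless
equations. For its terms of degree at least two we can use Eq.~(\ref{free}) again. They
vanish on shell or are gauge transformations, and both possibilities need an excess above
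$\frac12$. So these terms are zero. At degree one the only candidate is
$\Delta\delta\Psi\propto\epsilon\,\phi$, which does not solve the Weyl equation.

There remains, at $N=1$, a $G$ invariant constant shift
\be
\Delta\delta\psi^i=c^i\epsilon,\qquad\Delta\delta\lambda^A=c^A\epsilon .
\ee
The $c^i$ are reproduced by a linear term in $W$. The constant term of the commutator on
the gauge field is
\be
[\delta_{\epsilon'},\delta_\epsilon]A^A_\mu\Big|_{\Phi=0}
=i\,(c^A+c^{A*})\,(\epsilon\sigma_\mu\bar\epsilon'-\epsilon'\sigma_\mu\bar\epsilon),
\ee
and Eq.~(\ref{alg}) requires it to vanish. Thus $c^A$ is imaginary, and it is reproduced
by a Fayet-Iliopoulos term. Neither addition changes ${\cal L}'$ at order one.

The two theories now agree through order $N$, which completes the induction. Each degree
is affected by only finitely many steps, so the process converges as a formal power
series. None of the steps changes the constant shift in Eq.~(\ref{delta}). Comparing its
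norm with that in the linear model gives $F^2=|\partial W(0)|^2+\frac12\xi^2$. This
completes the proof of (A).

Statement (C) follows quickly. By Eq.~(\ref{count}), the $E^2$ part of an amplitude in a
linear model comes from diagrams whose vertices all have weight two. These vertices arise
from $K-\bar zz$ and $f-1$. If any are present, take those of lowest degree $n$. For
$n\ge4$, their nonzero contact amplitude gives $w_n=2$. For $n=3$ they come from the
linear term in $f$, and give the four-vector amplitude a pole proportional to
\be
\sum_i|\partial_if_{AB}(0)|^2\;\frac{\langle12\rangle^2[34]^2}{s},
\ee
so $w_4=2$. Hence $w_n\le1$ for all $n$ requires $K=\bar zz$ and $f=1$.

In that case every vertex has weight at most one, and diagrams with two or more vertices
are bounded. The coefficient of $E$ in the $n$-point amplitude is the contact amplitude of
the degree $n$ term in $W$. It vanishes for all $n\ge4$ exactly when $W$ is at most cubic.
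The model is then renormalizable, and $w_n\le4-n$ by dimensional analysis.

\section{Fermion and photon annihilation}

We now apply these results to the two processes studied in Ref.~\cite{LW}. The couplings
that were taken there from particular models turn out to be fixed by the high energy
behavior.

Consider first a massless fermion $\psi$ and a sfermion $\phi$, with equal charges under a
global $U(1)$ that leaves $\chi$ invariant. The low energy amplitude for
$\psi\bar\psi\to\chi\bar\chi$ depends on the free coefficient $C_{ff}$ of the operator
$F^{-2}(\psi\partial^\mu\chi)(\bar\psi\partial_\mu\bar\chi)$ \cite{CLLW,BFZ2}. The fields
$\chi,\psi,\phi$ do not fill supermultiplets. By (B), some two-body amplitude grows at
least as $E^4$, whatever the value of $C_{ff}$ and whatever other operators are added.

Now add a neutral complex scalar $z$, and require bounded growth. Our construction respects
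the $U(1)$. So (A) gives $W=W(z)$, and the only term of $K$ that enters the process is
$-\gamma\,\bar zz\,\bar\phi\phi$. It yields $m_\phi^2=\gamma F^2$ and, up to the phase of
$\phi$,
\be
{\cal L}_{\rm int}=\frac{m_\phi^2}{F}\left(\chi\psi\phi^*+{\rm h.c.}\right)
-\frac{m_\phi^2}{F^2}\,(\chi\psi)(\bar\chi\bar\psi).
\ee
This is the interaction of the model in Ref.~\cite{BFZ2}, which corresponds to $C_{ff}=-2$
\cite{LW}. With this field content no other value is compatible with bounded growth.

Consider next the goldstino, a photon and a photino. Again there is one fermion too many, so
$w_4\ge4$. Add two real scalars $S$ and $P$, and require bounded growth. If supersymmetry is
broken by the $F$-term alone, stationarity removes the quadratic term of $W$, and
\be
K=\bar zz-\tfrac14\gamma_0\,z^2\bar z^2+\cdots,\qquad
W=Fz+\tfrac16\,yz^3+\cdots,\qquad f=1+f_1z+\cdots .
\ee
The masses are $m_{S,P}^2=\gamma_0F^2\pm F|y|$ and $m_\lambda=\frac12F|f_1|$. So the masses
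and $F$ determine all three couplings, apart from a relative phase. In particular, the
coupling $m_\lambda/2\sqrt2F$ of the scalars to two photons, which was an input in
Refs.~\cite{BFZ1,LW}, is forced. A nonzero photino mass implies $f_1\ne0$, so the $E^2$
growth cannot be reduced further.

The same counting applies to the minimal supersymmetric standard model with only a goldstino
added. It has one unpaired fermion, and therefore $w_4\ge4$ for every choice of the
model-dependent operators.

\section{Conclusion}

We have found which nonlinear goldstino lagrangians have controlled growth at high energies.
Either the lagrangian is a linear two-derivative model in other variables, and no tree
amplitude grows faster than $E^2$, or the growth exponent increases without limit with the
number of particles. There is no intermediate case. On the first branch, the infinitely many
higher derivative coefficients are fixed, up to field redefinitions, by $K$, $W$, $f$ and
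$\xi$. The need for complete supermultiplets is already visible in two-body scattering.

A nonlinear lagrangian on the second branch remains a valid parameterization between the soft
masses and its cutoff, as argued in Ref.~\cite{LW}. A tree unitary one, on the other hand, is a
renormalizable model, and is subject to the usual mass sum rule \cite{FGP}.

Our results hold at tree level, for rigid $N=1$ supersymmetry, and as statements about formal
power series at a point where the gauge group is unbroken. They concern the exponents of the
growth and not its coefficients. Amplitudes with longitudinal massive vector bosons would need a
separate analysis.

\end{document}
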